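# Néel order and an exact critical connectivity for the antiferromagnetic Ising model on rewired square lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random links between next-nearest neighbours frustrate the Ising antiferromagnet on the square lattice. From simulations of small lattices, Surungan, Bansawang and Yusuf estimated that Néel order survives up to an average number of links $\kappa\approx2.7$, and left the precise value open. We treat the infinite system rigorously. When the two diagonal directions are equally likely, we prove that the staggered magnetization is at least $0.43$ for $\kappa\le2.3$ and $T\le0.79$, and that the Néel stiffness vanishes at $\kappa=3$. When all added links are parallel, we determine the threshold exactly: $\kappa_c=2+p_c\approx2.7055$, where $p_c$ is the critical probability of oriented site percolation. Below $\kappa_c$ the Néel state is stiff and saturates as $T\to0$. Above $\kappa_c$ the residual entropy is positive, no order parameter of magnetization or overlap type saturates, and the zero-temperature stiffness is lost. We do not prove that the staggered magnetization vanishes above $\kappa_c$.

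## 1. Introduction

An ordered phase is stable when the energy of a large domain wall outweighs its entropy. Randomness and frustration both lower this energy. Together they can destroy the order, and they may replace it by a spin glass (SG). The concentration of impurities at which the order is lost is usually known only numerically, as in the $\pm J$ model [1].

Antiferromagnets on irregular graphs combine both ingredients without any ferromagnetic coupling [2]. Surungan, Bansawang and Yusuf [3] added at most one random diagonal link to each site of the square lattice, so that the average number of links $\kappa$ runs from 2 to 3. Their Monte Carlo data, for linear sizes up to 48, suggest a Néel phase ending near $\kappa=2.7$ and no SG phase. A related model with independently diluted diagonals was simulated in [4]. We know of no rigorous result for the rewired lattices.

In this study we prove that the Néel phase exists in the thermodynamic limit, in an explicit region of the $(\kappa,T)$ plane. For parallel links we also answer the question raised in [3] about the precise threshold. In that case the walls of zero energy are the open paths of oriented percolation. We show that the transition occurs exactly when these paths percolate.

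Several ideas come from earlier work. Peierls estimates for couplings of random sign go back to [5, 6]; see also [7]. Ground states of the pure triangular antiferromagnet [8] are well known to be described by heights and directed strings [9, 10]. Our lower bound on the energy of long walls follows Kesten's method for first-passage percolation [11]. Log-concavity of heights through lattice operations appears in [12].

Section 2 describes the model and the method. Section 3 contains the results and their proofs, and Section 4 summarizes them.

## 2. Model and Method

Start from the square lattice with its native nearest-neighbour bonds. Independently, each site $v=(i,j)$ receives

- a *NE link* to $v+(1,1)$, with probability $a$;
- a *NW link* to $v+(-1,1)$, with probability $b$;
- no link, with probability $1-a-b$.

We say that $v$ *owns* these two diagonals. The average number of links is $\kappa=2+a+b$. The Hamiltonian is
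$$H=\sum_{\langle vv'\rangle}s_vs_{v'},\qquad s_v=\pm1,$$
summed over native bonds and added links, and $k_B=1$. We write $\mathbb P,\mathbb E$ for the disorder and $\langle\cdot\rangle$ for the thermal average.

The *balanced rule* is $a=b$. It is our reading of [3], where sites have between 4 and 7 neighbours and every site has received one link at $\kappa=3$. A choice among all four diagonals is covered at the end of Section 3.1. The *aligned rule* is $b=0$.

Put $\sigma_v=(-1)^{i+j}s_v$, so that the Néel states are $\sigma\equiv\pm1$, with energy $H_N$. A native bond is *broken* if $\sigma$ differs at its ends. Then
$$H-H_N=2\,\#\{\text{broken bonds}\}-2\,\#\{\text{added links whose ends have different }\sigma\}.\tag{1}$$

**Order parameters.** On the $L\times L$ torus, with $L$ even and $N=L^2$, the staggered magnetization and the Edwards–Anderson parameter are
$$m_L=\mathbb E\Big\langle\Big|\frac1N\sum_v\sigma_v\Big|\Big\rangle,\qquad q_L=\mathbb E\Big\langle\Big|\frac1N\sum_vs_v^{(1)}s_v^{(2)}\Big|\Big\rangle ,$$
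where $s^{(1)},s^{(2)}$ are independent replicas on the same lattice. As in [3], an SG phase is one in which $q_L$ stays positive while $m_L\to0$.

**Stiffness.** Take the rectangle $\{0,\dots,W\}\times\{0,\dots,\ell\}$ with the links inside it. Give the native bonds on its perimeter half strength, so that $H$ is a sum over plaquettes. Fix $\sigma=+1$ on the bottom row and $\sigma=\pm1$ on the top row, and let
$$Z^\pm_\ell=\sum e^{-(H-H_N)/T}.$$
We call the Néel state *stiff* if there is $c>0$ such that, with probability tending to 1 as $W\to\infty$,
$$Z^-_\ell\le e^{-cW}Z^+_\ell\qquad\text{for all }1\le\ell\le3W .$$
This says that the interface free energy per unit length is positive.

**Walls.** A *wall* $\gamma$ is a path on the dual lattice through $|\gamma|$ distinct plaquettes, entering and leaving each through two different sides. At most $4\cdot3^n$ walls of length $n$ start in a given plaquette. A wall *cuts* a diagonal if it separates its ends inside the plaquette. A straight passage cuts both diagonals and a turn cuts one. The cost of $\gamma$ is
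$$\Delta(\gamma)=|\gamma|-\#\{\text{added links cut by }\gamma\}.$$
It is additive over plaquettes and may be negative.

**Lemma 1.** *Let $e^{-2/T}\le x<1$.*

*(i) Put*
$$S=\mathbb E\min\Big(1,\sum_\gamma x^{\Delta(\gamma)}\Big),$$
*where $\gamma$ runs over closed walls around the origin of the infinite lattice. Let $Q_L$ be the sum of $x^{\Delta(\gamma)}$ over closed walls of length at least $L$ on the torus. If $Q_L\to0$ in probability, then $\liminf m_L\ge1-2S$.*

*(ii) We have $Z^-_\ell\le Z^+_\ell\sum_\gamma e^{-2\Delta(\gamma)/T}$, where $\gamma$ runs over walls crossing the rectangle from left to right.*

*Proof.* (i) Let $\gamma_1,\dots,\gamma_k$ be edge-disjoint closed walls which together bound a set $U$ of sites, and suppose that all bonds they cross are broken. Reversing the spins in $U$ repairs these bonds. Any added link with exactly one end in $U$ is cut by some $\gamma_i$. By (1), the energy therefore falls by at least $2\sum_i\Delta(\gamma_i)$. The reversal is injective, so the thermal probability that all these bonds are broken is at most
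$$\min\big(1,e^{-2\sum_i\Delta(\gamma_i)/T}\big)\le x^{\sum_i\Delta(\gamma_i)}.\tag{2}$$

The duals of the broken bonds split into edge-disjoint closed walls, whose homology classes in $\mathbb Z_2^2$ add up to zero. Walls shorter than $L$ are contractible. If longer walls occur, then one, two or three of them together bound a set. By (2), this has thermal probability at most $Q_L+Q_L^2+Q_L^3$.

If no long wall occurs, $\sigma$ takes a single value on all sites not enclosed by a wall. By (2), the averaged probability that a given site is enclosed by a short wall is at most $S$. Hence $m_L\ge1-2S-o(1)$.

(ii) With opposite boundary rows, each vertical side contains an odd number of broken bonds. Some wall of broken bonds therefore joins the two sides. Reverse all spins above it. The repaired bonds have total strength $|\gamma|$, so the energy falls by at least $2\Delta(\gamma)$. For fixed $\gamma$ this is an injection into the configurations counted by $Z_\ell^+$. ∎

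**Percolation.** Call a plaquette *open* if it contains a NE link. Plaquettes are open independently with probability $a$. An *oriented path* moves east or south, and $p_c$ denotes the threshold of this oriented site percolation. Series expansions give $p_c\approx0.705485$ [13], and rigorously $0.6882\le p_c\le0.7491$ [14, 15].

We use the Harris and van den Berg–Kesten (BK) inequalities [16], Menger's theorem, and the following facts.

- **(F1)** If $a<p_c$, an open oriented path of $k$ plaquettes starts at a given plaquette with probability at most $Ce^{-ck}$ [17, 18].
- **(F2)** Let $a>p_c$ and let $\mathcal A$ be a set of consecutive plaquettes on a line $i-j=\text{const}$. The probability that no infinite open oriented path starts from $\mathcal A$ is at most $Ce^{-c|\mathcal A|}$ [18, 19].
- **(F3)** Let $E$ be an increasing event and $a_1<a_2$. At density $a_2$, the probability that $E$ fails after closing some set of at most $r$ plaquettes is at most $\big(a_2/(a_2-a_1)\big)^r\,\mathbb P_{a_1}(E^c)$ ([20]; [16, Theorem 2.45]).
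- **(F4)** For finite subsets $X,Y$ of a distributive lattice, $|X||Y|\le|X\wedge Y||X\vee Y|$ (Daykin's inequality, see [21]). Here $X\wedge Y$ and $X\vee Y$ are the sets of pairwise meets and joins.

## 3. Results and Discussion

### 3.1 Néel order for the balanced rule

For $a=b=(\kappa-2)/2$ and $0<x<1$, put
$$u=1+a(x^{-1}-1),\quad w=2u-1,\quad A=xw,\quad B=xu^2,\quad \rho=\frac{4xB}{(1-A)(1-B)} .$$

**Theorem 1.** *If $A,B,\rho<1$ and $0<T\le2/\ln(1/x)$, the Néel state is stiff and*
$$\liminf_{L\to\infty}m_L\ge1-\frac{\rho^2(2-\rho)}{16(1-\rho)^2}.\tag{3}$$
*In particular, $\liminf m_L\ge0.43$ for all $\kappa\le2.3$ and $0<T\le0.79$. At $\kappa=3$ the Néel state is not stiff at any $T>0$.*

*Proof.* **Weight of a wall.** Let $n_v\in\{0,1,2\}$ be the number of diagonals owned by $v$ and cut by $\gamma$. By independence,
$$\mathbb E\,x^{\Delta(\gamma)}=x^{|\gamma|}\prod_v\big(1+n_va(x^{-1}-1)\big).$$
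Let $\gamma$ be closed, with $n_h$ horizontal steps, $n_\perp$ vertical steps and $2r$ turns. It cuts $2|\gamma|-2r$ diagonals. If $d$ sites have $n_v=2$, then
$$\mathbb E\,x^{\Delta(\gamma)}=x^{|\gamma|}u^{2|\gamma|-2r}(w/u^2)^d,\qquad w\le u^2 .$$

A horizontal step crosses a vertical bond. Let $v$ be the lower end of that bond. In each of the two adjacent plaquettes, the diagonal owned by $v$ is cut unless the wall also uses the top side of that plaquette. This exception occurs only at the lower end of a vertical run, and there are at most $r$ such ends. Thus $d\ge n_h-r$, and
$$\mathbb E\,x^{\Delta(\gamma)}\le A^{n_h}B^{n_\perp}w^{-r}.\tag{4}$$
A wall crossing the rectangle has $|\gamma|=n_h+n_\perp+1$, and the same count gives (4) with an extra factor $B$.

**Long walls.** Summing $t^{|k|}$ over the signed length $k\ne0$ of a straight run gives $g(t)=2t/(1-t)$. Note that $g(A)g(B)/w=\rho$. Choose $z>1$ so that $zA$, $zB$ and $g(zA)g(zB)/w$ are all less than 1.

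Describe a wall by its starting point and its runs, and ignore self-avoidance. Then (4) gives $\mathbb EQ_L\le CL^2z^{-L}$. Likewise, the sum of $\mathbb E\,x^{\Delta}$ over crossings of the $W\times3W$ rectangle is at most $CWz^{-W}$.

By Markov's inequality, the sum of $x^\Delta$ over these crossings is at most $z^{-W/2}$ with probability tending to 1. In that event every crossing has $\Delta>0$, so $e^{-2\Delta/T}\le x^\Delta$. Lemma 1(ii) gives stiffness.

**Walls around the origin.** A closed wall in the plane has $r\ge2$. It encloses at most $(n_h/2)(n_\perp/2)$ sites, which bounds the number of its translates around the origin.

Choosing an orientation and a first horizontal run encodes each translation class in $2r$ different ways. Each encoding consists of two sequences of $r$ nonzero signed lengths, one horizontal and one vertical, and each sequence has sum zero. Therefore
$$S\le\sum_{r\ge2}\frac{w^{-r}}{2r}\,\Sigma_r(A)\Sigma_r(B),\qquad 
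\Sigma_r(t)=\sum_{\substack{k_1+\dots+k_r=0\\ k_i\neq0}}\frac{\sum_i|k_i|}{2}\;t^{\sum_i|k_i|}.$$
By symmetry we may replace the prefactor $\frac12\sum_i|k_i|$ by $\frac r2|k_1|$. The last length is determined by the others and contributes at most $t$. Hence
$$\Sigma_r(t)\le\frac r2\cdot\frac{2t}{(1-t)^2}\cdot g(t)^{r-2}\cdot t=\frac r4\,g(t)^r .$$
It follows that
$$S\le\frac1{32}\sum_{r\ge2}r\rho^r=\frac{\rho^2(2-\rho)}{32(1-\rho)^2},$$
and Lemma 1(i) gives (3).

For $\kappa=2.3$ and $x=0.08$ we have
$$u=2.725,\quad w=4.45,\quad A=0.356,\quad B=0.59405,\quad \rho<0.728 .$$
The right side of (3) then exceeds $0.43$, and $2/\ln12.5>0.79$. At fixed $x$, the quantities $A,B,\rho$ increase with $\kappa$, so the bound holds for all $\kappa\le2.3$.

**The endpoint.** At $\kappa=3$, every site of row $\ell-1$ except the two end sites has one native bond and one added link to the top row. Their contributions to $H$ cancel when $\sigma$ is constant on that row. Reversing the top row therefore changes $H$ by at most 2, and $|\ln(Z_\ell^-/Z_\ell^+)|\le2/T$. ∎

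Other choices of $x$ reach higher temperatures:

| $\kappa\le$ | $x$ | $\rho\le$ | $T\le$ | $\liminf m_L\ge$ |
|---|---|---|---|---|
| 2.1 | 1/4 | 0.732 | 1.44 | 0.40 |
| 2.2 | 1/6 | 0.600 | 1.11 | 0.80 |
| 2.3 | 0.08 | 0.728 | 0.79 | 0.43 |

In all these regions $m_L$ stays positive, so there is no SG phase.

Suppose instead that each site picks each of its four diagonals with probability $(\kappa-2)/4$, and that a diagonal picked from both ends counts twice. Each cut diagonal then contributes a factor of at most
$$u=\Big(1+\frac{\kappa-2}4\,(x^{-1}-1)\Big)^2 .$$
So (4) and (3) hold with this $u$ and with $w=u^2$. Taking $x=1/8$ gives $\liminf m_L\ge0.79$ for $\kappa\le2.2$ and $T\le0.96$.

### 3.2 Néel order up to the percolation threshold

For the aligned rule, averaging $x^\Delta$ cannot reach the threshold, because the expected number of open oriented paths already grows exponentially for $a>1/2$. We work with typical lattices instead. The argument also tolerates a small density of NW links.

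**Theorem 2.** *Let $a_0<p_c$ and $\varepsilon>0$. There are $T_0,b_0>0$ such that, for $a\le a_0$, $b\le b_0$ and $0<T\le T_0$, the Néel state is stiff and $\liminf m_L\ge1-\varepsilon$.*

*Proof.* **Long walls have linear cost.** Call the passage of a wall through a plaquette *free* if it cuts a NE link there. A free passage goes from the left or top side to the right or bottom side, or the other way round. Consecutive free passages have the same sense. Hence a maximal run of free passages is an open oriented path, possibly reversed. Let $D(\gamma)$ be the number of passages that are not free.

Let $k(f)$ be the number of plaquettes on an oriented path from $0$ to the plaquette $f$. By (F1), there is $z>1$ with
$$\chi=\sum_fz^{k(f)}\,\mathbb P_{a_0}(\text{an open oriented path joins $0$ to }f)<\infty .$$

A wall splits into at most $2D+1$ pieces, each a maximal free run or a single other plaquette. Record the endpoints of the pieces and the sense of each run. Each piece starts at one of four neighbours of the end of the preceding piece. The runs are disjoint, so the BK inequality bounds their joint probability by a product. For walls starting in a given plaquette we obtain
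$$\mathbb P\big(\exists\gamma:\ |\gamma|=n,\ D(\gamma)\le2\delta n\big)\le z^{-n}\sum_{1\le j\le4\delta n+1}\big(4(z+2\chi)\big)^j .$$
Fix $\delta>0$ so small that the right side decays exponentially in $n$.

The probability that one of these walls meets at least $\delta n$ NW links is at most $4\cdot3^n2^nb^{\delta n}$. This also decays exponentially when $b$ is small. Since $\Delta$ equals $D$ minus the number of cut NW links,
$$\mathbb P\big(\exists\gamma\text{ from a given plaquette}:\ |\gamma|=n,\ \Delta(\gamma)\le\delta n\big)\le Ce^{-cn},\tag{5}$$
uniformly for $a\le a_0$ and small $b$.

**Applying Lemma 1.** Take $x=e^{-2/T}$ with $3x^\delta<1/2$. By (5), with probability tending to 1 every crossing of the $W\times3W$ rectangle has $\Delta>\delta|\gamma|$. The sum in Lemma 1(ii) is then at most $CW2^{-W}$, which proves stiffness.

On the torus, apply (5) to walls of length between $\lceil L/8\rceil$ and $2\lceil L/8\rceil$, which do not feel the periodicity. Every wall of length at least $L$ splits into such pieces. So with probability tending to 1 all long walls have $\Delta>\delta|\gamma|$, and $Q_L\to0$ in probability.

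It remains to bound $S$. A closed wall of length $n$ around the origin passes through one of $n$ fixed plaquettes. Let $G$ be the event that

- all closed walls around the origin of length $n\ge n_0$ have $\Delta>\delta n$, and
- no NW link lies within distance $n_0$ of the origin.

Then
$$\mathbb P(G^c)\le\sum_{n\ge n_0}Cne^{-cn}+Cn_0^2b .$$
Choose $n_0$, and then $b_0$, to make this less than $\varepsilon/4$.

On $G$, each shorter closed wall around the origin has $\Delta=D\ge1$, because an oriented path cannot close. Hence on $G$
$$\sum_\gamma x^{\Delta(\gamma)}\le\sum_{n<n_0}4n3^nx+\sum_{n\ge n_0}4n(3x^\delta)^n ,$$
which is less than $\varepsilon/4$ for small $T$. Thus $S\le\varepsilon/2$. ∎

### 3.3 Entropy and loss of stiffness above the threshold

From now on $b=0$. Let $\omega_f\in\{0,1\}$ indicate whether the plaquette $f$ is open. By (1), $H-H_N=2\sum_fe_f$, where
$$e_f=\tfrac12\#\{\text{broken sides of }f\}-\omega_f\,\mathbf 1\{\sigma\text{ differs across the NE diagonal}\}\ge0 .$$
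So the Néel states are ground states for every $\kappa$. At $T=0$, $Z^\pm_\ell$ counts the configurations with $H=H_N$. For $a<p_c$, Lemma 1(ii) and (5) give $Z_\ell^-=0$ at $T=0$ for all $\ell\le3W$, with probability tending to 1. The next theorem shows that Theorem 2 is sharp.

**Theorem 3.** *Let $b=0$ and $p_c<a\le1$. There is $c>0$, depending only on $a$, with the following properties.*

*(i) At every $T>0$, with probability tending to 1 as $L\to\infty$, the entropy per site is at least $c$. Moreover,*
$$\limsup m_L\le1-c,\qquad \limsup q_L\le1-c .$$

*(ii) At $T=0$, with probability tending to 1 as $W\to\infty$, we have $Z^-_\ell\ge\frac12Z^+_\ell$ for at least $cW$ values of $\ell\le3W$. In particular, the Néel state is not stiff.*

Part (ii) says that an interface costs neither energy nor more than a bounded amount of entropy.

*Proof.* **Heights.** Call an integer function $h$ on the sites of the rectangle *admissible* if it increases by 0 or 1 along every eastward or northward bond, and by at most $\omega_f$ along the NE diagonal of each plaquette $f$. Admissible functions are closed under pointwise minimum, pointwise maximum and addition of integer constants.

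We have $e_f=0$ exactly when the number of broken bonds among the left and top sides of $f$ equals the number among the bottom and right sides, and this number is at most $\omega_f$. Hence the zero-energy configurations are precisely $\sigma=(-1)^h$ with $h$ admissible.

Let $\mathcal N_\ell(k)$ count the admissible functions equal to $0$ on the bottom row and to $k$ on row $\ell$. Then, at $T=0$,
$$Z^+_\ell=\sum_{k\text{ even}}\mathcal N_\ell(k),\qquad Z^-_\ell=\sum_{k\text{ odd}}\mathcal N_\ell(k).$$
Passing to level lines shows that $\mathcal N_\ell(k)$ also counts the families of $k$ plaquette-disjoint open oriented crossings from left to right.

**There are exponentially many ground states.** Fix $p_c<a_1<a_2<a$. Label plaquettes by their lower left corners and put
$$\mathcal A=\{(-t,3W-t):1\le t\le W\}.$$
At density $a_1$, consider the event that some open oriented path of $4W$ steps from $\mathcal A$ makes at least $2W$ steps east. Consider also the same event with "south" in place of "east".

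These two events are increasing, and they are equally likely by reflection. By (F2), both fail with probability at most $Ce^{-c_1W}$. By Harris' inequality, each fails with probability at most $C^{1/2}e^{-c_1W/2}$. A path of the first kind contains a left-to-right crossing of the $W\times3W$ rectangle.

By (F3) and Menger's theorem, there is therefore $\lambda>0$ with the following property. At density $a_2$, with probability tending to 1, the rectangle has $k=\lceil\lambda W\rceil$ disjoint open oriented crossings.

Now obtain density $a_2$ from density $a$ by keeping each open plaquette with probability $a_2/a$. A family of $k$ crossings contains at least $kW$ plaquettes. Given $\omega$, the probability that some family survives is thus at most $\mathcal N_{3W}(k)(a_2/a)^{kW}$. This conditional probability exceeds $1/2$ with probability tending to 1. Hence, for some $s>0$,
$$\mathbb P\Big(\max_k\mathcal N_{3W}(k)\ge e^{sW^2}\Big)\to1 .\tag{6}$$

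**Proof of (i).** Embed the rectangle with $W=\lfloor(L-1)/3\rfloor$ in the torus. Extend its zero-energy configurations by $\sigma=+1$ outside. Only $O(L)$ plaquettes can then have $e_f>0$. On the event in (6),
$$\sum_\sigma e^{-(H-H_N)/T}\ge e^{sW^2-CL/T}\ge e^{sN/10}$$
for large $L$. Since $H\ge H_N$, every configuration has thermal probability at most $e^{-sN/10}$. The entropy per site is therefore at least $s/10$.

Let $\eta(t)=-t\ln t-(1-t)\ln(1-t)$, and choose $0<c<1$ with $\eta(c/2)<s/10$. At most $2e^{N\eta(c/2)}$ configurations have overlap of modulus at least $1-c$ with any given pattern. Their total thermal probability tends to zero. Taking the pattern to be the Néel state bounds $m_L$. Taking it to be the other replica bounds $q_L$.

**Proof of (ii).** We first establish two inequalities:
$$\mathcal N_\ell(k-1)\,\mathcal N_\ell(k+1)\le\mathcal N_\ell(k)^2,\tag{7}$$
$$\mathcal N_\ell(k)\,\mathcal N_{\ell+1}(k+j+1)\le\mathcal N_\ell(k+j)\,\mathcal N_{\ell+1}(k+1)\qquad(j\ge1).\tag{8}$$

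For (7), apply (F4) to the admissible functions with (bottom, top) values $(1,k)$ and $(0,k+1)$. Their minima have values $(0,k)$ and their maxima have values $(1,k+1)$.

For (8), let $X$ consist of the admissible functions on rows $0,\dots,\ell$ with values $(j,k+j)$. Let $Y$ consist of the restrictions to these rows of the functions counted by $\mathcal N_{\ell+1}(k+j+1)$. Restriction is injective, and members of $Y$ are at least $k+j$ on row $\ell$.

Thus a member of $X\wedge Y$ has values $(0,k+j)$. A member of $X\vee Y$ equals $j$ on the bottom row and agrees on row $\ell$ with a member of $Y$. It therefore extends admissibly by the constant $k+j+1$ on row $\ell+1$. Subtracting $j$ gives a function counted by $\mathcal N_{\ell+1}(k+1)$. Now (F4) gives (8).

The sequence $\mathcal N_\ell$ has no internal zeros, since $\min(h,k-1)$ is admissible whenever $h$ is. By (7) it is unimodal. Let $k_\ell$ be its largest maximizer.

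Take $k=k_\ell$ in (8). For every $j\ge1$, the number $\mathcal N_{\ell+1}(k_\ell+j+1)$ is then either zero or strictly less than $\mathcal N_{\ell+1}(k_\ell+1)$. Hence
$$k_{\ell+1}\le k_\ell+1,\qquad k_1\le1 .$$
The most likely number of walls thus rises by at most one when a row is added.

The $W\times3W$ rectangle has at most $3W2^{4W}\le2^{6W}$ oriented crossings, so $\mathcal N_{3W}(k)\le2^{6Wk}$. On the event in (6), it follows that
$$k_{3W}\ge \frac{sW}{6\ln2}.$$
Since $k_\ell$ cannot skip a value on its way up, it is odd for at least $k_{3W}/2$ values of $\ell$.

For each such $\ell$, bound every even term of $\mathcal N_\ell$ by its neighbour on the side of $k_\ell$. Each odd term is used at most twice, so $Z_\ell^+\le2Z_\ell^-$. Decreasing $c$ if necessary completes the proof. ∎

Theorems 2 and 3 give the critical connectivity of the aligned rule:
$$\boxed{\;\kappa_c=2+p_c\approx2.7055\;}$$
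The identity is exact, and the rigorous bounds on $p_c$ give $2.6882\le\kappa_c\le2.7491$. The ground-state energy per site equals $\kappa-4$ on both sides of $\kappa_c$, so the transition is driven by entropy. The value is close to the estimate of [3]. That estimate concerns a different rewiring rule, and we do not claim that the two thresholds coincide.

## 4. Summary and Conclusion

We studied the Ising antiferromagnet on rewired square lattices in the thermodynamic limit. For the balanced rule, we proved the existence of the Néel phase seen numerically in [3], with explicit bounds on $\kappa$, $T$ and the staggered magnetization. This excludes an SG phase in that region. The stiffness is positive at low temperature for $\kappa\le2.3$ and vanishes at $\kappa=3$.

For the aligned rule, we located the threshold exactly at $\kappa_c=2+p_c$. Below it, the Néel state is stiff, saturates as $T\to0$, and survives a small density of links in the other direction. Above it, the residual entropy is positive, the order cannot saturate, and the zero-temperature stiffness is lost.

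Three questions remain open. The threshold of the balanced rule is not determined, and our proof does not reach the numerical value 2.7 for that rule. Above $\kappa_c$, we have not shown that $m_L\to0$, or that stiffness is lost at positive temperature. Finally, we have not excluded an SG phase outside the regions where Néel order is proved.
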